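\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amsthm}

\title{Small images of topological groups and ultraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\begin{abstract}
We classify the residually finite groups of size less than $2^{\aleph_0}$ which are abstract images of compact groups, or of nonprincipal ultraproducts over $\N$. They are the bounded torsion groups having a solvable T-nilpotent subgroup of finite index. The same groups govern automatic continuity: a homomorphism from a Polish group to a countable residually finite group sends some open subgroup onto a virtually solvable group of bounded torsion. With no residual hypothesis, we show that the derived series of any image of size less than $2^{\aleph_0}$ of a compact group, or of such an ultraproduct, stabilizes after finitely many steps.
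\end{abstract}

\maketitle

\begin{section}{Introduction}

A topological group in which infinite products converge has few abstract homomorphisms to small groups. Here \emph{small} means of cardinality less than $2^{\aleph_0}$. Since the work of Higman \cite{Higman} and Dudley \cite{Dudley}, many groups have been shown to be slender, in the sense that every homomorphism to them from such a domain has open kernel (see \cite{CoCo}). When the codomain has torsion this conclusion fails, and the problem becomes that of describing the image of a sufficiently small neighborhood of the identity.

A closely related problem, raised by Bergman \cite{Bergman}, is to identify the homomorphic images of nonprincipal ultraproducts $\prod_{\N} G_n/\mathcal{U}$. Corson \cite{Co} calls these \emph{ui} groups. They include all abstract images of compact Hausdorff groups. The abelian ui groups are exactly the cotorsion groups \cite{Bergman, Co, HH}.

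Conner, Corson and Kent \cite{CCK} recently addressed both problems for small residually finite groups, and more generally for small residually (bounded torsion) groups. A group is \emph{bounded torsion} if it satisfies a law $x^N = 1$. They proved that some neighborhood of the identity maps onto a subgroup each of whose \emph{abelian} subgroups is bounded torsion. This leaves open whether the subgroup itself is bounded torsion, and it excludes no group which is.

We give a complete answer for small residually finite groups. The following is a consequence of our main result, Theorem \ref{main}.

\begin{theorem}\label{intro1}
Let $\phi$ be an abstract homomorphism from a completely metrizable or locally compact Hausdorff group $\mathcal{G}$ to a small residually finite group. Then $\mathcal{G}$ has an open normal subgroup whose image is virtually solvable and bounded torsion.
\end{theorem}

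Neither hypothesis on the codomain can be omitted, as is shown by the identity map of a free profinite group and by a surjection $\mathbb{R} \rightarrow \mathbb{Q}$.

One further condition makes the description exact. By analogy with Bass's notion for rings \cite{Bass}, call a group $K$ \emph{T-nilpotent} if for every sequence $a_1, a_2, \ldots$ in $K$ there is an $n$ such that
$$[a_1, [a_2, \ldots, [a_n, t] \ldots ]] = 1 \quad \text{for all } t \in K.$$

\begin{theorem}\label{intro2}
For a small residually finite group $H$ the following are equivalent.
\begin{enumerate}[(a)]
\item $H$ is a ui group.
\item $H$ is an abstract homomorphic image of a compact Hausdorff group.
\item $H$ is the quotient of a completely metrizable group by a dense normal subgroup.
\item $H$ is bounded torsion and has a solvable T-nilpotent subgroup of finite index.
\end{enumerate}
\end{theorem}

For instance, the direct sum of countably infinitely many copies of the symmetric group $S_3$ is not ui. The direct sum of the wreath products $\Z/2 \wr (\Z/2)^n$, $n \in \N$, is an image of a compact group, although it is not virtually nilpotent.

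The key step needs no residual hypothesis.

\begin{theorem}\label{intro3}
If $H$ is a small ui group, for example a countable abstract quotient of a compact Hausdorff group, then $H^{(d)} = H^{(d+1)}$ for some $d \in \N$.
\end{theorem}

Nikolov and Segal proved that finitely generated abstract quotients of a compact group $G$ are finite. They also obtained strong restrictions on countable quotients when $G/G^0$ is topologically finitely generated \cite[\S 5.6]{NS2}. Kramer \cite{Kramer} treated small quotients of Lie groups. Theorems \ref{intro2} and \ref{intro3} make no generation assumption on either the domain or the image.

Our starting point is the method of \cite{CCK}, in which a binary tree of systems of equations produces $2^{\aleph_0}$ distinct elements. There the coefficients commute, so that a choice made at one stage cannot hide the choices made later. Without commutativity this may fail. For Theorem \ref{intro3} we therefore do not construct the tree. We assume that there is none, obtain an ordinal rank on words with coefficients, and show that a certain derived word has rank greater than its own rank. Theorems \ref{intro1} and \ref{intro2} combine this with Sylow theory. They use a theorem of Nikolov and Segal on power subgroups, and so depend on the classification of finite simple groups. Theorem \ref{intro3} does not.

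Section \ref{sec: main} states the main theorem and reduces it to two algebraic assertions, which are proved in Sections \ref{sec: derived} and \ref{sec: rf}. In Section \ref{sec: ui} we construct the homomorphisms needed for Theorem \ref{intro2}. Section \ref{sec: ac} gives automatic continuity results for finitely generated groups and for groups acting on rooted trees.

\end{section}

\begin{section}{Main theorem}\label{sec: main}

We write $a^b = b^{-1}ab$ and $[a, b] = a^{-1}a^b$. The fundamental group $\mathbb{H}$ of the infinite earring is identified with the subgroup of $\varprojlim F(b_0, \ldots, b_{s-1})$ consisting of the sequences of reduced words in which each letter occurs a bounded number of times \cite{CaCo}. The elements in which $b_0, \ldots, b_{s-1}$ never occur form the subgroup $\mathbb{H}^s$.

The \emph{discontinuity group} $\Disc(\phi)$ of a homomorphism $\phi$ defined on a topological group is $\bigcap_U \phi(U)$, where $U$ ranges over the neighborhoods of the identity. Since $\overline{\ker \phi} = \bigcap_U U\ker \phi$, we have $\Disc(\phi) = \phi(\overline{\ker \phi})$, which is a normal subgroup of the image. If the domain is $\mathbb{H}$ we set $\Disc(\phi) = \bigcap_s \phi(\mathbb{H}^s)$.

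\begin{theorem}\label{main} Suppose that
\begin{itemize}
\item $\mathcal{G}$ is a completely metrizable group, a locally compact Hausdorff group, or $\mathbb{H}$;
\item $\phi: \mathcal{G} \rightarrow H$ is an abstract homomorphism to a small group.
\end{itemize}
Then $S = \Disc(\phi)$ satisfies the following.
\begin{enumerate}
\item[$(*)_1$] $S^{(d)} = S^{(d+1)}$ for some $d \in \N$.
\item[$(*)_2$] Every residually finite quotient of $S$ is bounded torsion and has a normal subgroup of finite index which is solvable, locally nilpotent and T-nilpotent.
\end{enumerate}
\end{theorem}

For the first two kinds of domain, \cite[Proposition 3.5]{CoCo} gives a neighborhood $V$ of the identity such that $\phi(U) = \phi(V)$ for all smaller neighborhoods $U$. Thus $\overline{\ker \phi} = \phi^{-1}(S)$ is open, and Theorem \ref{intro1} follows from $(*)_2$.

The topology enters only through a several-variable form of the Higman-completeness of Herfort and Hojka \cite{HH}. A \emph{polynomial} over $H$ is a group word in some variables, with coefficients in $H$. A map $H^l \rightarrow H^k$ is \emph{polynomial} if its coordinates are given by polynomials.

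\begin{definition}
A \emph{tower} over $H$ is a sequence of maps $p_n: H^{k_{n+1}} \rightarrow H^{k_n}$, where $n, k_n \in \N$. A \emph{solution} is a sequence of tuples $v_n$ with $v_n = p_n(v_{n+1})$ for all $n$. The group $H$ is \emph{tower-complete} if every tower of polynomial maps over $H$ has a solution.
\end{definition}

By lifting coefficients one sees that a quotient of a tower-complete group is tower-complete.

\begin{lemma}\label{towers}
Let $\mathcal{G}$ be as in Theorem \ref{main}, let $\phi: \mathcal{G} \rightarrow H$ be an epimorphism, and let $S = \Disc(\phi)$. Then $S$ is tower-complete. If $\mathcal{G}$ is completely metrizable or locally compact Hausdorff then, more generally, every polynomial tower $(p_n)$ over $H$ with $p_n(1) \in S^{k_n}$ for all $n$ has a solution with entries in $S$.
\end{lemma}

\begin{proof}
We begin with the last assertion. Let $M = \overline{\ker \phi}$ and write $p_n = c_nq_n$ coordinatewise, where $c_n = p_n(1)$. Lift $q_n$ to a polynomial map $\tilde{q}_n$ over $\mathcal{G}$. The entries of $\tilde{q}_n(1)$ lie in $\ker\phi$, so we may adjust the lift to have $\tilde{q}_n(1) = 1$. Then $\tilde{q}_n$ maps $M^{k_{n+1}}$ into $M^{k_n}$. The tuple $c_n$ has lifts $\tilde{c}_n \in M^{k_n}$ arbitrarily close to $1$. It suffices to choose them so that the tower $P_n = \tilde{c}_n\tilde{q}_n$ has a solution in $M$.

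In the completely metrizable case, fix complete compatible metrics on the finite powers of $M$. Choose the $\tilde{c}_n$ successively so that
$$d\big(P_j \circ \cdots \circ P_{n-1}(\tilde{c}_n),\ P_j \circ \cdots \circ P_{n-1}(1)\big) < 2^{-n} \quad \text{for all } j < n.$$
As $P_n(1) = \tilde{c}_n$, the sequence $x_{j, n} = P_j \circ \cdots \circ P_n(1)$ is Cauchy for each $j$. The limits form a solution.

In the locally compact case, start with a compact neighborhood $C_0$ of $1$ in $M^{k_0}$. Given $C_n$, choose $\tilde{c}_n$ in its interior, and then a compact neighborhood $C_{n+1}$ of $1$ in $M^{k_{n+1}}$ with $P_n(C_{n+1}) \subseteq C_n$. The inverse limit of the $C_n$ is nonempty, and its points are solutions.

Finally let $\mathcal{G} = \mathbb{H}$ and let $(p_n)$ be a polynomial tower over $S$. Lift $p_n$ to $P_n$ with coefficients in $\mathbb{H}^n$, and define $x_{j, n}$ as above. For fixed $j$ and $s$, the projection of $x_{j, n}$ to $F(b_0, \ldots, b_{s-1})$ is eventually constant in $n$. This gives a solution $(x_j)$ in the inverse limit of the free groups. Fix $i$ and $j$, and put $\ell = \max(i, j)$. For $n > \ell$ we have $x_{j, n} = P_j \circ \cdots \circ P_{\ell}(y)$, where $y$ has entries in $\mathbb{H}^{i+1}$. So the number of occurrences of $b_i$ in $x_{j, n}$ is bounded independently of $n$, and it is zero if $i < j$. Hence $x_j$ has entries in $\mathbb{H}^j$. The tuple $\phi(x_j) = p_j \circ \cdots \circ p_{n-1}(\phi(x_n))$ has entries in $\phi(\mathbb{H}^n)$ for all $n > j$, and therefore in $S$.
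\end{proof}

Theorem \ref{main} thus follows from Theorems \ref{derived} and \ref{rf} below, which concern arbitrary small tower-complete groups. We record two tools for their proofs.

Consider a system of equations $x_i = w_i$, $i \in I$, where each $w_i$ is a polynomial in the variables $x_j$. Draw an arrow $i \rightarrow j$ when $x_j$ occurs in $w_i$. The system is \emph{acyclic} if there is no directed cycle.

\begin{lemma}\label{acyclic}
Every countable acyclic system over a tower-complete group $H$ has a solution.
\end{lemma}

\begin{proof}
Enumerate the equations. Let $Z_n$ be the set of solutions of the first $n$ equations, in the variables which occur in them. By acyclicity, the variables which are not left-hand sides of these equations may be assigned freely, and the others are polynomials in them. So $Z_n$ is identified with some $H^{k_n}$, and the restriction maps $Z_{n+1} \rightarrow Z_n$ form a polynomial tower.
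\end{proof}

The next lemma isolates the counting argument used in \cite{CCK}.

\begin{lemma}\label{splitting}
Let $\mathcal{M}$ be a class of maps between finite powers of $H$ such that every tower of maps from $\mathcal{M}$ has a solution. Let $\mathcal{C}$ be a nonempty family of maps from finite powers of $H$ to $H$. Suppose that for each $Q \in \mathcal{C}$ there are $q, q' \in \mathcal{M}$ such that $Q \circ q$ and $Q \circ q'$ belong to $\mathcal{C}$ and have disjoint images. Then $|H| \geq 2^{\aleph_0}$.
\end{lemma}

\begin{proof}
Starting from one $Q \in \mathcal{C}$, apply the hypothesis repeatedly to obtain a binary tree. Each branch is a tower $q_0, q_1, \ldots$, which has a solution $(v_n)$. The element $Q(v_0)$ lies in the image of $Q \circ q_0 \circ \cdots \circ q_n$ for every $n$. Hence different branches give different elements.
\end{proof}

\end{section}

\begin{section}{The derived series}\label{sec: derived}

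\begin{theorem}\label{derived}
If $H$ is small and tower-complete then $H^{(d)} = H^{(d+1)}$ for some $d \in \N$.
\end{theorem}

Let $\delta_n$ be the $n$th derived word, in $2^n$ variables. Thus $\delta_0$ is a variable, and $\delta_{n+1}$ is the commutator of two copies of $\delta_n$ in disjoint variables. For a subset $X$ of a group $\Gamma$, let $X^{*N}$ be the set of products of $N$ elements of $X$, and let $\delta_n(X)$ be the set of values of $\delta_n$ with all arguments in $X$. For $c \in \Gamma^{2^n}$ put
$$W(c, N) = \{\delta_n(c_1z_1, \ldots, c_{2^n}z_{2^n}) \mid z_i \in X^{*N}\}, \qquad \Delta(c, N) = \delta_n(c)^{-1}W(c, N).$$

Multilinear commutators on cosets of a normal subgroup are a standard tool in the study of concise words (see \cite{DKS}). We need a version for a normal \emph{subset}, with bounds independent of the cosets.

\begin{lemma}\label{coset}
For each $n$ there are $N_n, L_n \in \N$ with the following property. Let $\Gamma$ be a group, let $X \subseteq \Gamma$ contain $1$ and be closed under inversion and conjugation, and let $c \in \Gamma^{2^n}$. Then every element of $\delta_n(X)$ is a product of $L_n$ elements of $\Delta(c, N_n)^{\pm 1}$.
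\end{lemma}

\begin{proof}
The word $\delta_n$ has length $4^n$, so
\begin{equation}\label{short}
1 \in \Delta(c, N) \subseteq X^{*4^nN}.
\end{equation}
If $z \in X^{*M}$ then $c_i^z = c_i[c_i, z] \in c_iX^{*2M}$, so
\begin{equation}\label{conj}
W(c, N)^z \subseteq W(c, N + 2M).
\end{equation}

Take $N_0 = L_0 = 1$. Assume the lemma for $n$, and put $N = N_n$, $L = L_n$ and $M = 4^nN$. Let $c = (c', c'') \in \Gamma^{2^{n+1}}$, $u = \delta_n(c')$ and $v = \delta_n(c'')$. For $j \in \N$ let $E(j) = W(c, j)^{-1}W(c, j)$, a set closed under inversion.

Let $x \in \Delta(c', N)$ and $y \in \Delta(c'', N)$. Then
$$[(ux)^v, y] = [ux, v]^{-1}[ux, vy] \in E(N).$$
Taking $x = 1$ also gives $[u^v, y] \in E(N)$. By the identity $[ab, y] = [a, y]^b[b, y]$, together with \eqref{short} and \eqref{conj},
\begin{equation}\label{basic}
[x^v, y] = \big([u^v, y]^{-1}\big)^{x^v}\,[(ux)^v, y] \in E(N + 2M)E(N).
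\end{equation}

Now let $a, b \in \delta_n(X)$. Apply the inductive hypothesis to $a^{v^{-1}}$ and $c'$, and to $b$ and $c''$. We obtain
$$a = \prod_{i=1}^L (x_i^v)^{\pm 1}, \qquad b = \prod_{j=1}^L y_j^{\pm 1},$$
with $x_i \in \Delta(c', N)$ and $y_j \in \Delta(c'', N)$. All these factors lie in $X^{*M}$. The usual commutator identities express $[a, b]$ as a product of $L^2$ conjugates of the elements $[x_i^v, y_j]^{\pm 1}$, with conjugators in $X^{*2LM}$. By \eqref{conj} and \eqref{basic}, $[a, b]$ is a product of $2L^2$ elements of $E(N')$, where $N' = N + 2M + 4LM$. Since $E(N') = \Delta(c, N')^{-1}\Delta(c, N')$, we may take $N_{n+1} = N'$ and $L_{n+1} = 4L^2$.
\end{proof}

The rank in the following proof is of Cantor--Bendixson type. The two estimates for it are modeled on the Lascar inequalities, as used for superstable groups in \cite{BL}.

\begin{proof}[Proof of Theorem \ref{derived}]
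Suppose that the series $(H^{(n)})_{n \in \N}$ is strictly decreasing. Let $\Gamma = H * F(t_1, t_2, \ldots)$ be the group of polynomials. A \emph{substitution} is an endomorphism of $\Gamma$ which fixes $H$ pointwise. We say that a substitution $\sigma$ has \emph{level} $\ell$ if, for each $i$, all values of $\sigma(t_i)$ on $H$ lie in one coset of $H^{(\ell)}$. The same is then true of $\sigma Q$ for every $Q \in \Gamma$, and sending $Q$ to this coset defines a homomorphism $\overline{\sigma}: \Gamma \rightarrow H/H^{(\ell)}$.

A \emph{splitting} of $Q$ consists of a number $\ell$ and two substitutions $\sigma, \sigma'$ of level $\ell$ with $\overline{\sigma}(Q) \neq \overline{\sigma'}(Q)$. Its \emph{halves} are the polynomials $\sigma Q$ and $\sigma'Q$. They have disjoint sets of values.

\smallskip

\noindent \emph{Step 1: the rank.} Define subsets $R_{\alpha} \subseteq \Gamma$ by recursion on the ordinal $\alpha$: we put $Q \in R_{\alpha}$ if for each $\gamma < \alpha$ there is a splitting of $Q$ with both halves in $R_{\gamma}$. Then $R_0 = \Gamma$, the sets decrease, and $R_{\lambda} = \bigcap_{\alpha < \lambda}R_{\alpha}$ for limit $\lambda$. As $\Gamma$ is a set, $R_{\alpha} = R_{\alpha + 1}$ for some $\alpha$. This set is empty by Lemma \ref{splitting}. So for each $Q$ there is a largest ordinal $r(Q)$ with $Q \in R_{r(Q)}$. Note that every splitting of $Q$ has a half of rank less than $r(Q)$.

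If $\tau$ is a substitution and $\sigma, \sigma'$ split $\tau Q$, then $\sigma\tau, \sigma'\tau$ split $Q$, with the same halves. Hence
\begin{equation}\label{mono}
r(\tau Q) \leq r(Q).
\end{equation}

\noindent \emph{Step 2: an upper bound.} Writing $\oplus$ for the natural (Hessenberg) sum of ordinals, we claim that
\begin{equation}\label{subadd}
r(Q_1Q_2^{-1}) \leq r(Q_1) \oplus r(Q_2).
\end{equation}
We induct on the right-hand side, say $\eta$. A splitting $\sigma, \sigma'$ of $Q_1Q_2^{-1}$ is a splitting of $Q_i$ for some $i \in \{1, 2\}$. After interchanging $\sigma$ and $\sigma'$ we have $r(\sigma Q_i) < r(Q_i)$. With \eqref{mono} this gives $r(\sigma Q_1) \oplus r(\sigma Q_2) < \eta$, and so $r(\sigma(Q_1Q_2^{-1})) < \eta$ by induction. Thus $Q_1Q_2^{-1} \notin R_{\eta + 1}$, as claimed.

Each $\delta_{n+1}$ is obtained from $\delta_n$ by a substitution, so the ordinals $r(\delta_n)$ are nonincreasing. Fix $n$ such that $\rho = r(\delta_n)$ is least. The word $\delta_n$ has a value outside $H^{(n+1)}$, so it is split by two constant substitutions, and $\rho \geq 1$. Choose $\beta$ with $\omega^{\beta} \leq \rho < \omega^{\beta + 1}$ and set
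$$D = \{Q \in \Gamma \mid r(Q) < \omega^{\beta}\}.$$
The ordinals below $\omega^{\beta}$ are closed under $\oplus$. By \eqref{mono} and \eqref{subadd}, $D$ is a subgroup of $\Gamma$ which is closed under substitutions. It contains no derived word.

\smallskip

\noindent \emph{Step 3: a lower bound.} Put $k = 2^n$ and $N = N_n$. Let $P = (P_1, \ldots, P_k) \in \Gamma^k$ and $m \in \N$. Let each of $Z_1, \ldots, Z_k$ be a product of $N$ copies of $\delta_m$, where the $kN$ copies use disjoint sets of variables, none of which occurs in $P$. Put $Q = \delta_n(P_1Z_1, \ldots, P_kZ_k)$. We claim that
\begin{equation}\label{superadd}
r(\delta_n(P)) \geq \alpha \quad \text{implies} \quad r(Q) \geq \omega^{\beta} + \alpha.
\end{equation}
We induct on $\alpha$, simultaneously for all $P$, $m$ and $Z_i$.

Let $\alpha = 0$, and suppose that $Q \in D$. Take $X = \delta_m(\Gamma)$, which contains $1$ and is closed under inversion and conjugation. Substituting for the variables of the $Z_i$ shows that $W(P, N) \subseteq D$. Lemma \ref{coset} then gives $\delta_n(X) \subseteq D$. In particular $\delta_{n+m} \in D$, a contradiction.

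Now let $\alpha > 0$ and $\gamma < \alpha$. Take a splitting $\sigma, \sigma'$ of $\delta_n(P)$, of level $\ell$, whose halves have rank at least $\gamma$. Redefine $\sigma$ and $\sigma'$ on the variables of the $Z_i$, sending these to copies of $\delta_{\ell}$ in disjoint sets of variables which occur in no $\sigma P_i$ or $\sigma'P_i$. The new substitutions still have level $\ell$, and $\overline{\sigma}(Z_i) = \overline{\sigma'}(Z_i) = 1$. So they split $Q$. The halves have the same form as $Q$, with $\sigma P$ or $\sigma'P$ in place of $P$ and with $m + \ell$ in place of $m$. By induction both have rank at least $\omega^{\beta} + \gamma$. Thus $r(Q) > \omega^{\beta} + \gamma$ for every $\gamma < \alpha$, which proves \eqref{superadd}.

Finally take $P = (t_1, \ldots, t_k)$. By \eqref{mono} and \eqref{superadd},
$$\rho \geq r(Q) \geq \omega^{\beta} + \rho.$$
It follows that $\rho \geq \omega^{\beta}\cdot j$ for all $j \in \N$, contrary to $\rho < \omega^{\beta + 1}$.
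\end{proof}

\end{section}

\begin{section}{Residually finite groups}\label{sec: rf}

Throughout this section $H$ is small, residually finite and tower-complete. We write $K \unlhd_f H$ when $K$ is a normal subgroup of finite index.

\begin{theorem}\label{rf}
The group $H$ is bounded torsion. It has a normal subgroup of finite index which is a direct product of finitely many solvable T-nilpotent $p$-groups, for distinct primes $p$.
\end{theorem}

We first enlarge the supply of equations. Nikolov and Segal \cite[Corollary 2]{NS1} proved that in a topologically finitely generated profinite group, the abstract subgroup generated by the $q$th powers is open for every $q \geq 1$. Let $\widehat{F}_d$ be the profinite completion of the free group $F_d$. An element $w \in \widehat{F}_d$ can be evaluated on $d$-tuples in any profinite group, and hence in any locally finite group. A \emph{profinite polynomial} is a map $x \mapsto w(a, x)$, where $a$ is a fixed tuple of coefficients. These maps are closed under composition and respect congruence modulo any normal subgroup.

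\begin{lemma}\label{profinite}
The group $H$ is locally finite, and every tower over $H$ whose coordinates are profinite polynomials has a solution.
\end{lemma}

\begin{proof}
Given $w \in \widehat{F}_d$, we define elements $w_s \in \widehat{F}_d$ indexed by a finitely branching tree of finite sequences $s$. Let $w_{\emptyset} = w$. If $w_s$ is defined and $s$ has length $n$, the quoted theorem and the density of $F_d$ allow us to write
$$w_s = u_s\,w_{s1}^{n!} \cdots w_{sr}^{n!}, \qquad u_s \in F_d, \quad r = r(s) \geq 1.$$
For a $d$-tuple $x$, consider the equations
$$y_s = u_s(x)\,y_{s1}^{n!} \cdots y_{sr}^{n!}. \eqno{(\Sigma_w)}$$
In a finite group $B$ every solution satisfies $y_s = w_s(x)$. Indeed both sides equal $u_s(x)$ when $s$ has length at least $|B|$, and the rest follows by downward induction on the length. So every solution in $H$ satisfies $y_{\emptyset} = w(x)$ in the profinite completion $\widehat{H}$.

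For $x \in H^d$ the system $(\Sigma_w)$ is acyclic, so $w(x) \in H$ by Lemma \ref{acyclic}. Thus $H$ contains the closure in $\widehat{H}$ of each of its finitely generated subgroups. A small profinite group is finite, and so $H$ is locally finite.

Given a tower of profinite polynomials, replace each coordinate equation by a copy of the appropriate $(\Sigma_w)$, with new variables $y_s$ for $s \neq \emptyset$. The resulting system is countable and acyclic, and Lemma \ref{acyclic} applies again.
\end{proof}

Fix a prime $p$. Sylow's theorems can be implemented by profinite polynomials.

\begin{lemma}\label{gates}
Let $A$ and $B$ be finite $p$-subgroups of $H$. There are profinite polynomials $\pi, \kappa: H \rightarrow H$ such that for all $x \in H$:
\begin{enumerate}[(a)]
\item $\langle A, \pi(x) \rangle$ is a $p$-group, and $\pi(x) = x$ if $\langle A, x \rangle$ is a $p$-group;
\item $\kappa(x) \in \langle A^x, B \rangle$, the group $\langle A^{x\kappa(x)}, B \rangle$ is a $p$-group, and $\kappa(x) = 1$ if $\langle A^x, B \rangle$ is a $p$-group.
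\end{enumerate}
\end{lemma}

\begin{proof}
If $J$ is a profinite group, $O$ is the kernel of its maximal pro-$p$ quotient, and $T$ is a Sylow pro-$p$ subgroup, then $J = OT$.

For (a), let $J$ be the profinite completion of $A * \langle t \rangle$, choose $T \geq A$, and write $t = oz$ with $o \in O$ and $z \in T$. Let $\pi(x)$ be the image of $z$ under the continuous map $J \rightarrow \langle A, x \rangle$ which fixes $A$ and sends $t$ to $x$.

For (b), let $J$ be the profinite completion of $A * B$ and choose $T \geq B$. Some conjugate of $A$ lies in $T$, so $A^o \leq T$ for some $o \in O$. Let $\kappa(x)$ be the image of $o$ under the continuous map $J \rightarrow \langle A^x, B \rangle$ which fixes $B$ and sends $a \in A$ to $a^x$.

In both cases $T$ maps to a $p$-group, and $o$ maps to $1$ when the target is a $p$-group.
\end{proof}

A finite $p$-subgroup of a group $K$ is a \emph{uniqueness subgroup} of $K$ if it lies in only one maximal $p$-subgroup of $K$. This notion, and the tree of $p$-subgroups used below, come from the Sylow theory of locally finite groups (see \cite{Kegel}).

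\begin{lemma}\label{sylow}
There is a $p$-subgroup $P \leq H$ such that
\begin{enumerate}[(a)]
\item every finite $p$-subgroup of $H$ is conjugate into $P$;
\item for each $K \unlhd_f H$ there is a finite subgroup $A_K \leq P \cap K$ such that every $p$-subgroup of $K$ containing $A_K$ lies in $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for countable $p$-subgroups $U, T \leq H$ there is an $x \in H$ such that $\langle U^x, T \rangle$ is a $p$-group. Write $U$ and $T$ as ascending unions of finite groups $A_n$ and $B_n$, and take $\kappa_n$ from Lemma \ref{gates} for this pair. By Lemma \ref{profinite} we can solve $x_n = x_{n+1}\kappa_n(x_{n+1})$. Each $\langle A_n^{x_n}, B_n \rangle$ is then a $p$-group. Applying this at $n + 1$ gives $\kappa_n(x_{n+1}) = 1$. So all the $x_n$ are equal, and their common value is the required $x$.

Next we show that each $K \unlhd_f H$ has a uniqueness subgroup. Otherwise every finite $p$-subgroup of $K$ lies in two finite $p$-subgroups of $K$ which do not together generate a $p$-group. Iterating gives a binary tree of finite $p$-subgroups, all lying in a countable group $C \leq K$. The unions $U_{\epsilon}$ along the branches are $2^{\aleph_0}$ countable $p$-groups, no two of which generate a $p$-group.

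Choose $K_n \unlhd_f H$ inside $K$ with $C \cap \bigcap_n K_n = 1$. Choose finite subgroups $F_0 \leq F_1 \leq \cdots$ of $K$ with $F_nK_n = K$, and let $T$ be the union of an ascending chain of Sylow $p$-subgroups of the $F_n$. Then $TK_n/K_n$ is a Sylow subgroup of $K/K_n$. For each branch take $x_{\epsilon}$ such that $\langle U_{\epsilon}^{x_{\epsilon}}, T \rangle$ is a $p$-group. It follows that $U_{\epsilon}^{x_{\epsilon}} \leq TK_n$ for all $n$. As $H$ is small, $x_{\epsilon} = x_{\epsilon'}$ for two distinct branches. Now $\langle U_{\epsilon}, U_{\epsilon'} \rangle$ maps to a $p$-group in every $K/K_n$. Being a torsion subgroup of $C$, it is a $p$-group, which is a contradiction.

Let $A_H$ be a uniqueness subgroup of $H$, and let $P$ be the maximal $p$-subgroup containing it. If $F \geq A_H$ is finite then a Sylow $p$-subgroup of $F$ containing $A_H$ lies in $P$. So $P \cap F$ is Sylow in $F$, and (a) follows.

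By (a), each $K \unlhd_f H$ has a uniqueness subgroup $A_K \leq P$. The maximal $p$-subgroup $P_1$ of $K$ containing $A_K$ contains $P \cap K$. For every finite $F \geq A_H$, the group $P \cap K \cap F$ is Sylow in $K \cap F$, and so equals $P_1 \cap F$. Thus $P_1 = P \cap K$, which gives (b).
\end{proof}

\begin{lemma}\label{pgroup}
The group $P$ is solvable, bounded torsion and T-nilpotent.
\end{lemma}

\begin{proof}
Take $\pi$ from Lemma \ref{gates} for $A = A_H$. It maps $H$ into $P$ and fixes $P$ pointwise. Given a polynomial tower $(p_n)$ over $P$, solve $v_n = \pi(p_n(v_{n+1}))$ in $H$, with $\pi$ applied coordinatewise. All entries of the $v_n$ lie in $P$, and so $v_n = p_n(v_{n+1})$. Thus $P$ is tower-complete. It is residually a finite $p$-group, so Theorem \ref{derived} shows that it is solvable, say $P^{(d)} = 1$.

Let $f_1, f_2, \ldots$ be maps $P \rightarrow P$, given either by $f_i(t) = t^p$ for all $i$, or by $f_i(t) = [a_i, t]$ for some sequence $(a_i)$ in $P$. We must show that some composite $f_1 \circ \cdots \circ f_n$ is identically $1$. Each $f_i$ preserves $P^{(j)}$ and induces an endomorphism of the abelian group $V_j = P^{(j)}/P^{(j+1)}$.

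Suppose that no composite $f_1 \circ \cdots \circ f_n$ vanishes on $V_j$. Let $\mathcal{C}$ consist of the polynomial maps $P \rightarrow P$ which preserve $P^{(j)}$ and induce on $V_j$ a translate of one of these composites. Take $Q \in \mathcal{C}$, corresponding to $n$. There are $c, c' \in P^{(j)}$ with $Q(c) \neq Q(c')$, and these values remain distinct in some finite quotient of $P$. For large $\ell$ the map $f = f_{n+1} \circ \cdots \circ f_{n + \ell}$ is identically $1$ on this finite $p$-group. So $Q(cf(t))$ and $Q(c'f(t))$ are members of $\mathcal{C}$ with disjoint images. This contradicts Lemma \ref{splitting}.

The same reasoning applies to every tail of the sequence. We can therefore find consecutive blocks of the sequence, starting at $f_1$, whose composites vanish on $V_{d-1}, V_{d-2}, \ldots, V_0$ respectively. The composite of all these blocks is identically $1$.
\end{proof}

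\begin{lemma}\label{normal}
There is a $K \unlhd_f H$ for which $P \cap K$ is normal in $H$.
\end{lemma}

\begin{proof}
Write $P_L = P \cap L$ for $L \unlhd_f H$. Take $\kappa$ from Lemma \ref{gates} for $A = B = A_L$, and put $g_L(x) = \kappa(x)^{-1} \in L$. If $y = x\kappa(x)$ then $A_L^y \leq P_L$ by Lemma \ref{sylow}(b). So $P_L^{y^{-1}}$ contains $A_L$, and hence lies in $P_L$. As $y$ has finite order, it normalizes $P_L$. Therefore
$$g_L(x) \in L \quad \text{and} \quad P_L^{g_L(x)} = P_L^x \qquad \text{for all } x \in H.$$

Suppose the lemma is false. Let $\mathcal{C}$ consist of the profinite polynomials $Q: H \rightarrow H$ for which there are $K \unlhd_f H$ and $h \in H$ with $P_K^{Q(x)} = P_K^{xh}$ for all $x$. The identity map belongs to $\mathcal{C}$. Such a $Q$ is not constant, since $P_K$ is not normal. Choose $c, c' \in H$ and $L \unlhd_f H$ with $L \leq K$ and $Q(c)L \neq Q(c')L$. The maps $Q(g_L(x)c)$ and $Q(g_L(x)c')$ have disjoint images. Intersecting the defining identity for $Q$ with $L$ gives
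$$P_L^{Q(g_L(x)c)} = P_L^{g_L(x)ch} = P_L^{xch},$$
and likewise for $c'$. So both maps lie in $\mathcal{C}$, contrary to Lemmas \ref{splitting} and \ref{profinite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rf}]
Let $M \unlhd L \leq H$. Suppose that for each prime $p$ some finite index subgroup of $L/M$ has no element of order $p$. We claim that $L/M$ is finite.

Assume it is infinite. Let $\mathcal{C}$ consist of the maps $H \rightarrow H$ given by polynomials with coefficients in $L$ which are injective on some finite index subgroup of $L/M$. Take $Q \in \mathcal{C}$, injective on $U$, and take $c, c' \in L$ representing distinct elements of $U$. Then $Q(c)$ and $Q(c')$ are distinct in some finite quotient of $H$, say of order $n$. So $Q(ct^n)$ and $Q(c't^n)$ have disjoint images. There is a finite index subgroup of $U$ whose elements have order prime to $n$, and on it $t \mapsto t^n$ is injective. Hence both maps lie in $\mathcal{C}$. This contradicts Lemma \ref{splitting} and proves the claim.

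Let $O_p$ be the largest normal $p$-subgroup of $H$. These subgroups generate their restricted direct product $R$. For each $p$, Lemmas \ref{normal} and \ref{sylow}(a) give a $K \unlhd_f H$ all of whose $p$-elements lie in $O_p$. The image of $K$ in $H/R$ has no element of order $p$, so $H/R$ is finite by the claim.

Choose a subgroup of order $p$ in each nontrivial $O_p$. The claim applies to the direct sum of these subgroups, so only finitely many $O_p$ are nontrivial. Finally, $O_p$ lies in the maximal $p$-subgroup $P$, and so it is solvable, bounded torsion and T-nilpotent by Lemma \ref{pgroup}.
\end{proof}

A finite direct product of T-nilpotent groups is T-nilpotent, and locally finite $p$-groups are locally nilpotent. The proof of Theorem \ref{main} is therefore complete.

\end{section}

\begin{section}{Applications to ultraproduct images}\label{sec: ui}

A product $\prod_{\N} G_n$ of discrete groups is completely metrizable, and the kernel of its map onto a nonprincipal ultraproduct is dense. So every ui group is the discontinuity group of a homomorphism onto it, and Theorem \ref{intro3} follows from $(*)_1$. This also gives (a) $\Rightarrow$ (c) in Theorem \ref{intro2}, while (c) $\Rightarrow$ (d) follows from $(*)_2$. Taking ultralimits maps an ultrapower of a compact Hausdorff group onto that group, so (b) $\Rightarrow$ (a). It remains to prove (d) $\Rightarrow$ (b).

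One domain will serve for all the groups in question. Let $X_n = \{0, 1\}^n$ and let $G = \varprojlim \widehat{F}(X_n)$, with bonding maps induced by truncation. This is a metrizable profinite group, topologically generated by the Cantor set $X = \varprojlim X_n$.

\begin{theorem}\label{realize}
Suppose that
\begin{itemize}
\item $H$ is bounded torsion and $|H| \leq 2^{\aleph_0}$;
\item $H$ has a solvable T-nilpotent subgroup of finite index.
\end{itemize}
Then $H$ is the quotient of $G$ by a dense normal subgroup.
\end{theorem}

Let $\mathcal{A}$ be the directed set of closed, topologically finitely generated subgroups of $G$. A homomorphism from $G$ to a discrete group is \emph{locally continuous} if it is continuous on each $A \in \mathcal{A}$.

\begin{lemma}\label{locallift}
Let $A \in \mathcal{A}$, let $E \rightarrow B$ be an epimorphism of discrete locally finite groups, and let $\psi: A \rightarrow B$ be a continuous homomorphism. For each $x \in X \cap A$ let $e(x) \in E$ be a lift of $\psi(x)$. Then $\psi$ lifts to a continuous homomorphism $A \rightarrow E$ which extends $e$.
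\end{lemma}

\begin{proof}
Finitely many distinct points of $X$ have independent images in $(\Z/2)^{X_n}$ for large $n$. Hence $X \cap A$ is finite.

Choose an open normal subgroup $N$ of $G$ with $A \cap N \leq \ker\psi$, and extend $\psi$ to $AN$ by making it trivial on $N$. Take $n$ so large that $N$ contains the kernel of $G \rightarrow \widehat{F}(X_n)$ and $X \cap A$ injects into $X_n$. Then $\psi$ factors through the image $U$ of $AN$, an open subgroup of $\widehat{F}(X_n)$. The group $U$ is free profinite on a finite Schreier basis, which contains $X_n \cap U$. Lift the images of the basis elements to $E$, using $e$ where it is prescribed. These lifts generate a finite group, so they define a continuous homomorphism $U \rightarrow E$. Compose it with $A \rightarrow U$.
\end{proof}

An ideal $J$ of a ring is \emph{right T-nilpotent} if for every sequence $r_1, r_2, \ldots$ in $J$ some product $r_n \cdots r_1$ is zero. A ring is \emph{right perfect} if its Jacobson radical is right T-nilpotent and the quotient by the radical is semisimple Artinian. Over such a ring every flat right module is projective \cite[Theorem P]{Bass}.

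\begin{lemma}\label{globallift}
Let $E$ be a locally finite group, and let $V$ be an abelian normal subgroup of finite exponent $q$. Suppose the subring $R \subseteq \End(V)$ generated by conjugation, acting on the right, is right perfect. Let $\psi: G \rightarrow E/V$ be locally continuous, and let $e: X \rightarrow E$ be any function lifting $\psi \upharpoonright X$. Then $\psi$ has a locally continuous lift $G \rightarrow E$ which extends $e$.
\end{lemma}

\begin{proof}
Put $B = E/V$. For $A \in \mathcal{A}$ and a discrete right $R$-module $W$, let $Z_A(W)$ be the group of continuous maps $f: A \rightarrow W$ which vanish on $X \cap A$ and satisfy
$$f(gh) = f(g)\psi(h) + f(h).$$
On the open subgroup $A_0 = A \cap \ker\psi$ such a map is a homomorphism. So it factors through the finite group $A/A_1$, where $A_1$ is the closure of $[A_0, A_0]A_0^q$. Hence $Z_A(W) = \Hom_R(\Omega_A, W)$ naturally in $W$, where $\Omega_A$ is the module with generators $[g]$ for $g \in A/A_1$ and with relations $[gh] = [g]\psi(h) + [h]$ and $[x] = 0$ for $x \in X \cap A$.

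If $W \rightarrow W'$ is surjective, then Lemma \ref{locallift} applied to $B \ltimes W \rightarrow B \ltimes W'$ shows that $Z_A(W) \rightarrow Z_A(W')$ is surjective. So $\Omega_A$ is projective. For $A \leq A'$, restriction induces a map $\iota: \Omega_A \rightarrow \Omega_{A'}$. The direct limit $\Omega$ of these modules is flat, and hence projective.

By Lemma \ref{locallift}, each $\psi \upharpoonright A$ has a continuous lift $\lambda_A$ agreeing with $e$ on $X \cap A$. The group $Z_A(V)$ acts simply transitively on the set of such lifts, by pointwise multiplication on the right. We write this action additively. For $A \leq A'$ define $f_{AA'} \in \Hom_R(\Omega_A, V)$ by $\lambda_{A'} \upharpoonright A = \lambda_A + f_{AA'}$. Then $f_{AA''} = f_{AA'} + f_{A'A''} \circ \iota$, so the maps
$$V \oplus \Omega_A \rightarrow V \oplus \Omega_{A'}, \qquad (v, \xi) \mapsto (v + f_{AA'}(\xi), \iota(\xi))$$
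form a direct system. Its limit is an extension of $\Omega$ by $V$, and therefore retracts onto $V$. On $V \oplus \Omega_A$ the retraction has the form $(v, \xi) \mapsto v + f_A(\xi)$, where $f_A = f_{AA'} + f_{A'} \circ \iota$. This equation says that the lifts $\lambda_A + f_A$ are compatible under restriction. Their union is the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Passing to a core, take a solvable T-nilpotent $K \unlhd_f H$. The group $H$ is locally finite, since it is torsion and virtually solvable. The Cantor set can be partitioned into $2^{\aleph_0}$ dense sets, so there is a function $e: X \rightarrow H$ all of whose fibers are dense. Any homomorphism $G \rightarrow H$ extending $e$ is surjective and has dense kernel. We construct one by lifting along the derived series of $K$.

For $A \in \mathcal{A}$, the continuous homomorphisms $A \rightarrow H/K$ which agree with $e$ modulo $K$ on $X \cap A$ form a finite set. It is nonempty by Lemma \ref{locallift}. A point in the inverse limit of these sets is a locally continuous homomorphism $G \rightarrow H/K$ extending $e$ modulo $K$.

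It now suffices to check the hypothesis of Lemma \ref{globallift} for $E = H/K^{(i+1)}$ and $V = K^{(i)}/K^{(i+1)}$. Let $J$ be the ideal of $R$ generated by the elements $1 - a$ with $a \in K$. The ring $R/J$ is finite. Since $K$ is normal and $R$ has positive characteristic, each element of $J$ is a finite sum of terms $h(1 - a)$ with $h \in H$ and $a \in K$.

Suppose $r_1, r_2, \ldots \in J$ and every product $r_n \cdots r_1$ is nonzero. By K\"onig's lemma we can select one term $h_j(1 - a_j)$ from each $r_j$ so that
$$0 \neq h_n(1 - a_n) \cdots h_1(1 - a_1) = h_n \cdots h_1(1 - b_n) \cdots (1 - b_1)$$
for all $n$, where $b_j = a_j^{h_{j-1} \cdots h_1} \in K$. However, for $v \in V$ we have
$$v(1 - b_n) \cdots (1 - b_1) = [b_1, [b_2, \ldots, [b_n, v] \ldots ]],$$
which contradicts the T-nilpotence of $K$. So $J$ is right T-nilpotent, and in particular lies in the Jacobson radical. As $R/J$ is finite, a power of the radical lies in $J$. It follows that $R$ is right perfect.
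\end{proof}

This completes the proof of Theorem \ref{intro2}. The examples in the introduction are instances of the next corollary. The necessity of its first condition is due to Corson \cite{Co}.

\begin{corollary}\label{sums}
A direct sum $\bigoplus_{n \in \N} F_n$ of finite groups is ui if and only if
\begin{itemize}
\item the exponents of the $F_n$ are bounded; and
\item for some $d$, all but finitely many $F_n$ are nilpotent of derived length at most $d$.
\end{itemize}
\end{corollary}

\begin{proof}
A direct sum of nilpotent groups is T-nilpotent, because $a_1$ has finite support. So the conditions are sufficient, by Theorem \ref{intro2}.

Conversely, suppose the sum is ui. By $(*)_2$ it is bounded torsion and has a solvable, locally nilpotent normal subgroup of finite index. This subgroup lies in the direct sum of the Fitting subgroups of the $F_n$, so almost all $F_n$ are nilpotent. The sum of the nilpotent $F_n$ is locally nilpotent and virtually solvable, and hence solvable.
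\end{proof}

\end{section}

\begin{section}{Applications to automatic continuity}\label{sec: ac}

In this section $\mathcal{G}$ denotes a completely metrizable or locally compact Hausdorff group.

\begin{corollary}\label{normalsub}
Let $\phi: \mathcal{G} \rightarrow H$ be an epimorphism onto a small residually finite group. If $\ker\phi$ is not open, then $\Disc(\phi)$ contains a nontrivial normal subgroup of $H$ which is finite or elementary abelian.
\end{corollary}

\begin{proof}
The group $S = \Disc(\phi)$ is nontrivial, normal in $H$, virtually solvable and torsion. If its largest solvable normal subgroup is trivial then $S$ is finite. Otherwise take the elements of order dividing a suitable prime in the last nontrivial derived term of that subgroup.
\end{proof}

For finitely generated groups only the first alternative matters.

\begin{theorem}\label{fg}
Let $H$ be finitely generated and residually finite. Then every epimorphism onto $H$ from a completely metrizable or locally compact Hausdorff group has open kernel if and only if $H$ has no nontrivial finite normal subgroup.
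\end{theorem}

\begin{proof}
Suppose $F \unlhd H$ is finite and nontrivial. Let the discrete group $H$ act diagonally on $F^{\N}$. For a nonprincipal ultrafilter $\mathcal{U}$, the map $((f_n), h) \mapsto (\lim_{\mathcal{U}} f_n)h$ is an epimorphism from the locally compact Polish group $F^{\N} \rtimes H$ onto $H$. Its kernel is not open.

Conversely, suppose $H$ has no nontrivial finite normal subgroup, and let $\phi: \mathcal{G} \rightarrow H$ be an epimorphism whose kernel is not open. Corollary \ref{normalsub} gives a nontrivial elementary abelian $V \unlhd H$ inside $\Disc(\phi)$. Let $\mathcal{W}$ be the set of nontrivial normal subgroups of $H$ contained in $V$. For $K \unlhd_f H$ choose generators $b_1, \ldots, b_m$ and put $q_K(t) = \prod_i [b_i, t_i]$. This polynomial maps $H^m$ into $K$, and it maps $W^m$ onto $[W, K]$ for each $W \in \mathcal{W}$. Moreover $[W, K] \in \mathcal{W}$, since otherwise the elements of $W$ would have finite normal closures.

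Let $\mathcal{C}$ consist of the polynomial maps $Q: H^k \rightarrow H$ with $Q(1) \in V$ which are nonconstant on $W^k$ for every $W \in \mathcal{W}$. Such a $Q$ is affine on $V^k$. Choose $c, c' \in V^k$ and $K \unlhd_f H$ with $Q(c)K \neq Q(c')K$. Replace the $j$th variable of $Q$ by $c_jq_K$, using disjoint variables for different $j$, and do the same with $c'$. This yields two members of $\mathcal{C}$ with disjoint images. Towers of such substitutions have solutions by Lemma \ref{towers}, so Lemma \ref{splitting} contradicts the countability of $H$.
\end{proof}

Finally, let $\mathcal{X}^*$ be the rooted tree of words in a finite alphabet. For $H \leq \Aut(\mathcal{X}^*)$, let $H[s]$ be the subgroup of elements supported on the subtree rooted at $s$. If $H$ is small and every $H[s]$ is nontrivial, it is shown in \cite{CCK} that a homomorphism $\mathcal{G} \rightarrow H$ sends some neighborhood of the identity to a proper subset of $H$. For an epimorphism this subset can be taken to be $\{1\}$.

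\begin{corollary}\label{trees}
Suppose $H \leq \Aut(\mathcal{X}^*)$ is small and $H[s] \neq 1$ for all $s$, as holds for small weakly branch groups. Then every epimorphism $\mathcal{G} \rightarrow H$ has open kernel.
\end{corollary}

\begin{proof}
An element which moves a vertex $t$ commutes with no nontrivial element of $H[t]$. So every $H[s]$ is nonabelian. The derived group $H[s]'$ contains the nontrivial group $H[t]'$ for each $t$ extending $s$. Hence $H[s]'$ is infinite, and it is nonabelian by the same observation.

If $g$ moves $s$ then $[[g, a], b] = [a, b]$ for all $a, b \in H[s]$. Thus every nontrivial normal subgroup of $H$ contains some $H[s]'$, and is neither finite nor abelian. As $H$ is residually finite, Corollary \ref{normalsub} applies.
\end{proof}

\begin{remark}
The results of \cite{CCK} also cover locally countably compact domains and residually (bounded torsion) codomains, and we do not claim $(*)_2$ in that generality. We also leave open whether every countable ui group is virtually solvable. By Theorem \ref{intro3}, a counterexample would have an infinite perfect term in its derived series.
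\end{remark}

\end{section}

\end{document}
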